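# Andreev Spectroscopy of Josephson Coupling Beyond the Golden Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small superconducting island between a normal and a superconducting electrode (NSS transistor) has a conductance resonance at each charge degeneracy. We study its zero-temperature linear conductance $G$ without treating the many-channel normal junction as a weak probe. For every gate charge, charging energy, Josephson energy $E_J>0$ and Andreev conductance $G_A$, we prove that $G=G_A(\partial E_0/\partial E_J)^2$, where $E_0$ is the ground-state energy of the coupled system. Near the degeneracy we evaluate this expression to all orders in $G_A$ and obtain the line shape in closed form. The peak decreases logarithmically as $E_J$ is lowered, and detuning the gate is equivalent to lowering $E_J$ exponentially.

---

Josephson tunneling mixes the charge states of a small superconducting island, most strongly when two of them have equal electrostatic energy. Hekking, Glazman, and Schön [1] showed that the Andreev current from a normal electrode measures this mixing. For $E_J$ much smaller than the charging energy $E_C$, and a large superconducting gap, their golden-rule conductance is

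$$G=\frac{G_A}{4}\,\frac{E_J^2}{\delta^2+E_J^2},\tag{1}$$

where $\delta$ is the electrostatic energy difference between the two states. The normal electrode, however, also disturbs the state that it measures. The corrections to Eq. (1) grow as $\ln(E_C/E_J)$, like those to the charge of a normal island [2].

Later work treated parts of this problem. The charge Kondo effect of Cooper pairs was studied for islands with normal leads only [3], as was charge quantization at large $G_A$ [4]. Nonperturbative conductances between a normal and a superconducting lead are known for a single-level dot [5]. A metallic junction with many channels is described instead by a dissipative rotor [6], in which $E_J$ acts as a magnetic field. Exact partition functions for this rotor have been proposed, without derivation, at integer and half-integer gate charge in a field [7] and at any gate charge in zero field [8]. At general gate charge even the zero-field susceptibility was left as a numerically tested conjecture [9]. References [7–9] concern thermodynamics and do not give the conductance of the transistor.

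In this paper we first prove an identity between the conductance and the ground-state energy that requires no small parameter. We then sum the entire perturbation series in $G_A$ for the resonance. The result, Eq. (21), replaces Eq. (1).

We take the gap to be the largest energy and set $\hbar=k_B=1$. The Hamiltonian is

$$H=4E_C(n-n_g)^2-E_J\cos\phi+H_N-zB-\bar zB^\dagger .\tag{2}$$

Here $n$ counts Cooper pairs on the island, $n_g$ is the gate charge in units of $2e$, and $\delta=4E_C(1-2n_g)$. The operator $z=e^{i\phi}$ adds a pair, $\bar z=z^{-1}$, and $B$ removes two electrons from the normal electrode $H_N$.

We consider the limit of many weakly transmitting channels at fixed $G_A$, in which $B$ is Gaussian. Tracing out the electrode then multiplies the imaginary-time weight by

$$\exp\iint d\tau\,d\tau'\,k(\tau-\tau')\,z(\tau)\bar z(\tau').\tag{3}$$

The Matsubara components of the kernel, with a cutoff $D$, are

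$$k_\nu=2\alpha\int_0^\infty d\xi\,\frac{\xi^2e^{-\xi/D}}{\xi^2+\nu^2},\qquad \alpha=\frac{G_A}{4\pi^2G_Q},\qquad G_Q=\frac{4e^2}{h}.\tag{4}$$

It follows that $0<k(\tau)\le\alpha(\pi T)^2/\sin^2\pi T\tau$. Also, $k_\nu$ decreases with $|\nu|$ from $k_0=2\alpha D$, with slope at most $\pi\alpha$, and $k_0-k_\nu\simeq\pi\alpha|\nu|$ at small $\nu$.

A voltage on the normal electrode, at fixed $n_g$, inserts a phase factor $e^{ia(\tau)-ia(\tau')}$ in the integrand of (3). Expanding the free energy $F$ to second order in $a$ gives the Kubo formula $G=\lim_{\omega\to0^+}\lim_{T\to0}4e^2\Pi(\omega)/\omega$, with

$$\begin{aligned}
\Pi(\omega)&=2\int d\tau\,k(\tau)(1-\cos\omega\tau)\langle z(\tau)\bar z(0)\rangle+T\langle X_\omega;X_{-\omega}\rangle,\\
X_\omega&=T\sum_\nu(k_{\nu-\omega}-k_\nu)\,z_\nu\bar z_{\omega-\nu}.
\end{aligned}\tag{5}$$

Semicolons denote cumulants, and $z_\nu=\int d\tau\,e^{-i\nu\tau}z(\tau)$, likewise for $\bar z$. Our first result is that, for all positive $\alpha,D,E_C,E_J$ and all $n_g$,

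$$G=G_A\,m^2,\qquad m=\langle\cos\phi\rangle=-\frac{\partial E_0}{\partial E_J}.\tag{6}$$

The average includes the full effect of the normal electrode. This identity is akin to the Shiba relation [10]. The disconnected part of the first term in Eq. (5) gives exactly (6), so we must show that the rest is $O(\omega^2)$.

The required bounds follow from a Lee–Yang property, which we obtain by the method of Lieb and Sokal [11]. An additional step is needed because the gate charge makes the weight complex. Replace $E_J\cos\phi$ by $J^+(\tau)z+J^-(\tau)\bar z$ and divide time into slices of length $\Delta\tau$. We claim that the partition function $Z$ has no zeros in the domain $\mathcal H$ where all $\operatorname{Re}J_i^\pm>0$.

With $q=e^{-4E_C\Delta\tau}$, Jacobi's triple product turns the charging propagator into

$$\sum_nq^{(n-n_g)^2}(z_{i+1}\bar z_i)^n\propto\prod_{l\ge1}\big(1+q^{2l-1-2n_g}z_{i+1}\bar z_i\big)\big(1+q^{2l-1+2n_g}z_i\bar z_{i+1}\big).$$

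Since $k(\tau)>0$, the whole weight is thus a uniform limit of products of factors $1+cz_i\bar z_j$ with $c>0$, times a positive constant. Without these factors, $Z=\prod_iI_0\big(2\Delta\tau\sqrt{J_i^+J_i^-}\big)$. By the product formula for the Bessel function $I_0$, this is a limit of products of factors $1+cJ_i^+J_i^-$ with $c>0$, none of which vanishes in $\mathcal H$.

Each factor of the weight acts on $Z$ as $1+c'\partial_x\partial_y$, with $x=J_i^+$, $y=J_j^-$ and $c'>0$. Let $R$ be a polynomial without zeros in $\mathcal H$. Its roots $x_l$ in the variable $x$ have $\operatorname{Re}x_l\le0$, so $\partial_xR/R=\sum_l(x-x_l)^{-1}$ has nonnegative real part. By the minimum principle, this real part is positive throughout $\mathcal H$ unless $\partial_xR\equiv0$.

Repeating the argument for $\partial_xR$ shows that $\partial_x\partial_yR/R$ is either zero or a product of two numbers with positive real parts. It is never negative, so $(1+c'\partial_x\partial_y)R$ has no zeros in $\mathcal H$. Hurwitz's theorem carries this property to the limit $Z$, which is not identically zero because it is positive at $J=0$. This proves the claim. It also shows that $\langle z\rangle$ and $\langle\bar z\rangle$ have nonnegative real parts in $\mathcal H$.

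At the physical point $J^\pm=E_J/2$, both averages equal $m=-\partial F/\partial E_J$. Add $l$ perturbations $t_jf_j(\tau)$, with $|f_j|\le1$, to the sources. They stay in $\mathcal H$ for $|t_j|<E_J/2l$. Carathéodory's bound on the Taylor coefficients of a function with nonnegative real part then gives

$$\Big|\Big\langle z(\tau);\int f_1z;\dots;\int f_lz\Big\rangle\Big|\le C_l\equiv2\Big(\frac{2l}{E_J}\Big)^l,\tag{7}$$

where any $z$ may be replaced by $\bar z$. The bound is independent of $T$ and $\Delta\tau$. It survives as $\Delta\tau\to0$, because $|z|=1$ makes the expansion of $Z$ in $k$ and $J^\pm$ converge absolutely and uniformly.

We now apply (7) to Eq. (5). For a Matsubara frequency $\omega>0$ we have $k(\tau)(1-\cos\omega\tau)\le\alpha\omega^2/2$. The first term therefore differs from $2m^2(k_0-k_\omega)$ by at most $\alpha C_1\omega^2$. For the second term, the slope and the total variation of $k_\nu$ give

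$$\gamma_\infty\equiv\max_\nu|k_{\nu-\omega}-k_\nu|\le\pi\alpha\omega,\qquad \gamma_1\equiv T\sum_\nu|k_{\nu-\omega}-k_\nu|\le\frac{2\alpha D\omega}{\pi}.$$

A cumulant of $l+1\ge2$ Fourier components vanishes unless their frequencies add to zero, and is otherwise bounded by $C_l/T$. Expanding the covariance in cumulants, and using $m\le1$, we find

$$T\,|\langle X_\omega;X_{-\omega}\rangle|\le C_3\gamma_1^2+(4C_2+2C_1^2)\gamma_1\gamma_\infty+4C_1\gamma_\infty^2 .\tag{8}$$

Hence $\Pi=2m^2(k_0-k_\omega)+O(\omega^2)$, uniformly in $T$.

Finally, the functions $m(E_J)$ at different $T$ form a normal family on $\operatorname{Re}E_J>0$, since their real parts are nonnegative and $m\le1$ on the real axis. By Vitali's theorem, $E_0=\lim_{T\to0}F$ is analytic there and $m\to-\partial E_0/\partial E_J$. This proves Eq. (6).

We turn to the resonance, where $\Omega=(\delta^2+E_J^2)^{1/2}\ll E_C\ll D$. Two charge states remain, and the Hamiltonian reduces to

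$$H=-\tfrac12(E_J\sigma_x+\delta\sigma_z)-\xi_x\sigma_x-\xi_y\sigma_y+H_N .\tag{9}$$

The fields $\xi_x,\xi_y$ are independent and Gaussian, with $\langle\xi_a(\tau)\xi_a(0)\rangle=\alpha_a/2\tau^2$ for $\tau\gg1/E_C$. This is the spin-boson model with two baths [12]. The transistor has $\alpha_x=\alpha_y$, but we first solve the case $\alpha_x>\alpha_y$.

Eliminating high-energy states renormalizes the parameters. Since $E_J$ enters only through $E_J+2\xi_x$, the ratio $E_J/\sqrt{\alpha_x}$ is unchanged. So is its conjugate variable $\sqrt{\alpha_x}\langle\sigma_x\rangle$. For equal couplings Eq. (6) therefore reads, at any cutoff,

$$G=\pi^2G_Q\,\alpha_x\langle\sigma_x\rangle^2 .\tag{10}$$

We expand $Z$ in the flips of $S=\sigma_x/2$. Flips at times $\tau_i$ carry alternating charges $s_i=\pm1$, with $S'=-\sum_is_i\delta(\tau-\tau_i)$, where a prime denotes $\partial_\tau$. Their weight is

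$$\Big\langle\prod_i\lambda V_{s_i}(\tau_i)\Big\rangle,\qquad V_\pm=(v\pm b)\,e^{\pm\chi}.\tag{11}$$

Before renormalization, $\lambda v=\xi_y$, $\lambda b=i\delta/2$ and $u\equiv\chi'=E_J+2\xi_x$. The mean value $p$ of $u$ contributes the factor $\exp\int pS\,d\tau$. The fluctuating parts have the contractions

$$\langle\chi(\tau)\chi(0)\rangle=\epsilon\ln\frac{\sin\pi T\tau}{\pi T},\qquad \langle v(\tau)v(0)\rangle=\frac{(\pi T)^2}{\sin^2\pi T\tau}.$$

The cutoff affects only clusters of nearby flips, which act as local operators. The model is invariant under a spin rotation by $\pi$ about any coordinate axis, combined with reversal of the two transverse fields. Apart from a constant, the only invariant operators of dimension near or below one are those already in Eq. (9).

Up to powers of $\Omega/E_C$, we may thus drop the cutoff and define the integrals by analytic continuation in $\epsilon$, which produces no divergences at irrational $\epsilon$. The parameters $\lambda$, $b/\delta$ and $\epsilon$ take renormalized values that do not depend on $E_J$ or $\delta$. In particular $\epsilon=2K$, where $K$ is the value reached by $\alpha_x$ when $\alpha_y$ has scaled to zero. Then

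$$p=E_J\sqrt{K/\alpha_x},\qquad \sqrt{\alpha_x}\langle\sigma_x\rangle=\sqrt K\,M,\tag{12}$$

where $M=2\langle S\rangle$ is calculated from the continued series.

The dependence of $M$ on $b$ is fixed by a Ward identity. Let $p$ and $b$ depend analytically on time, and define the normal-ordered current

$$\begin{aligned}
P={}&u^4+Au^2v^2+\tfrac16\epsilon(3-\epsilon)Av^4+\Big(\epsilon^2-\frac N{2\epsilon}\Big)u'^2+\Big(\frac{\epsilon^2A}6-\frac N2\Big)v'^2\\
&+2Ab\,[(1-\epsilon)uv'-u'v]+(1-\epsilon)\,b^2\,[6u^2+(3-\epsilon)Av^2],
\end{aligned}\tag{13}$$

where

$$A=\frac{6\epsilon(1-\epsilon)}{3-2\epsilon},\qquad N=4\epsilon^2+\tfrac23\epsilon A=4\epsilon-2(1-\epsilon)A .$$

This construction is modeled on the spin-four integrals of motion of Refs. [7,13]. The terms in $b$ accommodate a time-dependent gate voltage.

We need the residue of $P(\tau+x)V_+(\tau)$ at $x=0$. By Wick's theorem, the exponential shifts $u$ by $\epsilon/x$, and at most one $v$ is contracted, giving $1/x^2$. With $\kappa=v+b$, and omitting the factor $e^\chi$, the monomials contribute as follows:

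$$\begin{aligned}
u^4&\to\kappa\,(4\epsilon u^3+12\epsilon^2uu'+2\epsilon^3u''),\\
u^2v^2&\to\kappa\,[2\epsilon uv^2+\epsilon^2(v^2)']+2(u^2v)'+2\epsilon(uv)''+\tfrac13\epsilon^2v''',\\
v^4&\to4(v^3)',\qquad u'^2\to-2\epsilon\kappa u'',\qquad v'^2\to-2v''',\\
buv'&\to\epsilon\kappa bv'-(bu)''-\tfrac13\epsilon b''',\\
bu'v&\to-\epsilon\kappa(bv)'+(bu')'-\tfrac16\epsilon b''',\\
b^2u^2&\to\kappa\,[2\epsilon b^2u+\epsilon^2(b^2)'],\qquad b^2v^2\to2(b^2v)'.
\end{aligned}$$

Put $\nabla=\partial_\tau+u$, so that $e^\chi\nabla f$ is a total derivative. The terms cubic in $v$ and $b$ add up to

$$\nabla\big[2\epsilon A\,\kappa v^2+12\epsilon(1-\epsilon)\kappa b^2\big]-4\epsilon(1-\epsilon)(3-\epsilon)(b^3)'.$$

In the linear terms we integrate by parts, replacing $f^{(l)}$ by $(-1)^lf\,\nabla^l1$. They become $\kappa W+Nv'''+\text{const}\cdot b'''$, where

$$W=[4\epsilon-2(1-\epsilon)A]\,u^3+(12\epsilon^2+2\epsilon A)\,uu'+Nu''=N\nabla^31 .$$

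Thus $\kappa W$ is equivalent to $-N\kappa'''$, and all fluctuating fields cancel. The symmetry $(\chi,b)\to(-\chi,-b)$ gives the result for $V_-$. Up to total derivatives,

$$\operatorname{Res}\,PV_\pm=\rho\,\frac{\partial V_\pm}{\partial b},\qquad \rho=-4\epsilon(1-\epsilon)(3-\epsilon)(b^3)'+\text{const}\cdot b'''.\tag{14}$$

For a cluster of $l\ge2$ consecutive flips of size $t$, the exponentials supply a factor $t^{-\epsilon\lfloor l/2\rfloor}$. At sufficiently negative $\epsilon$, all integrals therefore converge and the total derivatives integrate to zero. We work there and continue the resulting identity in $\epsilon$. Inserting $P$ at a complex time $\zeta$ and integrating over one period on each side of the real axis gives

$$\frac1{2\pi i}\Big(\int_{\rm below}-\int_{\rm above}\Big)d\zeta\,\langle P(\zeta)\rangle=\int d\tau\,\rho(\tau)\frac{\delta\ln Z}{\delta b(\tau)} .\tag{15}$$

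Choose $p(\tau)=p+\eta e^{i\nu\tau}$ and $b(\tau)=b+\bar\eta e^{-i\nu\tau}$, with $\nu=2\pi T$, and keep the order $\eta\bar\eta$. Far above the axis each fluctuating field decays as $e^{i\nu\zeta}$. In particular,

$$\langle u-p\rangle=\epsilon\pi T\Big\langle\sum_is_i\cot\pi T(\zeta-\tau_i)\Big\rangle\simeq-\epsilon\nu^2e^{i\nu\zeta}\int d\tau\,e^{-i\nu\tau}\langle S\rangle .$$

Far below the axis the same holds with $\nu\to-\nu$. Terms without fluctuating fields cancel between the two contours. On each contour only one source grows, so only terms with a single fluctuating field survive. Those containing $v$ or a derivative, and those arising from normal ordering, carry extra powers of $T$.

For $p>0$ the flips form bound pairs whose interaction decays as $\tau^{-2}$. At each order in $\lambda$, the responses at frequency $\nu$ therefore tend to static derivatives as $T\to0$. In this limit Eq. (15), divided by $i\pi\epsilon\eta\bar\eta$, becomes

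$$P_{uu}\,\partial_bM-P_{ub}\,\partial_pM=12(1-\epsilon)(3-\epsilon)b^2\,\partial_bM,$$

with $P_{uu}=12p^2+12(1-\epsilon)b^2$ and $P_{ub}=24(1-\epsilon)bp$. That is,

$$\big[p^2-(1-\epsilon)(2-\epsilon)b^2\big]\,\partial_bM=2(1-\epsilon)\,bp\,\partial_pM .\tag{16}$$

The coefficient of $\lambda^{2n}$ in $M$ is $p^{n\epsilon}$ times a polynomial of degree $n$ in $b^2/p^2$. Equation (16) fixes it, up to a constant, to be the $n$th power of

$$Y=p^{\epsilon-2}\Big[b^2+\frac{p^2}{\epsilon(1-\epsilon)}\Big].\tag{17}$$

As a check, a single pair of flips contributes $-2\lambda^2\int_0^\infty dt\,t^{1-\epsilon}e^{-pt}(t^{-2}-b^2)=2\lambda^2\Gamma(2-\epsilon)Y$ to $M$.

The remaining constant is the coefficient of $b^{2n}$, to which $v$ does not contribute. It therefore belongs to the ordinary Ohmic spin-boson model with coupling $K$, bias $p$ and squared tunneling amplitude $-4\lambda^2b^2$. The Bethe-ansatz ground-state magnetization of that model is [14]

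$$M=\sum_{n\ge0}\frac{(-y)^n}{n!}\,\frac{\Gamma(\frac12+n-nK)}{\sqrt\pi\,\Gamma(1-nK)}=\frac1\pi\int_0^{s_0}\frac{ds}{\sqrt{s\,(1-s-ys^{1-K})}},\tag{18}$$

where $y$ is $\lambda^2b^2p^{2K-2}$ times a function of $K$. The upper limit $s_0$ is the zero of the radicand that tends to 1 as $y\to0$. To verify the second form, write it as a loop around $s_0$, expand in $y$ and use Euler's beta integral.

By Eq. (17), the model with two baths has the same magnetization (18), now with $y\propto\lambda^2Y$. Substitute $s=s_0e^{-t}$ and $w=1/(Ks_0)$, so that $y=(Kw-1)(Kw)^{-K}$. Equations (12), (17) and (18) give

$$\sqrt{\alpha_x}\langle\sigma_x\rangle=\frac1\pi\int_0^\infty\frac{dt}{\sqrt{w(e^t-e^{Kt})+(e^{Kt}-1)/K}},\tag{19}$$

$$(\alpha_x-Kr)\,r^{-K}\Big(\frac{E_C}{E_J}\Big)^{2K}=c_0+c_1\frac{\delta^2}{E_J^2},\qquad r=\alpha_xw,\tag{20}$$

where $c_0$ and $c_1$ depend only on the couplings.

It remains to reach $\alpha_x=\alpha_y$. Neither coupling is generated from zero, and neither is renormalized when the other vanishes. Their scaling equations in the running cutoff $\Lambda$ therefore have the form $d\alpha_a/d\ln\Lambda=2\alpha_x\alpha_y(1+\dots)$ [12]. The ratio of the two equations is regular, so $K=\alpha_x-\alpha_y+\dots$ is a power series in the couplings. By symmetry, $K=0$ when they are equal.

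At fixed $E_J$ and $\delta$, ordinary perturbation theory gives $\langle\sigma_x\rangle$ as a power series too. Inverting Eq. (19), so is $r=\Omega^2/E_J^2+\dots$. We may thus expand Eq. (20) in $K$ at fixed $\alpha_x$. Its linear term says that, at $K=0$, the combination $r+\alpha_x\ln r-2\alpha_x\ln(E_C/E_J)$ is a constant plus a constant multiple of $\delta^2/E_J^2$. Together with Eqs. (10) and (19), this yields the line shape:

$$\boxed{\;G=\frac{4e^2}{h}\left[\int_0^\infty\frac{dt}{\sqrt{w(e^t-1)+t}}\right]^2,\qquad w+\ln w=\ln\frac{E_*^2}{E_J^2}+\frac{\delta^2}{\alpha_*E_J^2}\;}\tag{21}$$

It holds to all orders in $G_A$. The junction and the charging energy enter only through the two constants $E_*$ and $\alpha_*$.

To fix these constants we return to the Hamiltonian (2). Let $|j\rangle$ be its eigenstates at $\alpha=0$, with excitation energies $x_j$, and put $W_j=|\langle j|z|0\rangle|^2+|\langle j|\bar z|0\rangle|^2$. The sum rules $\sum_jW_j=2$ and $\sum_jW_jx_j=8E_C$ reduce the first-order energy shift to $\alpha\sum_jW_jx_j\ln(8E_C/x_j)$ plus a constant.

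The lowest excited state has $x=\Omega$ and $W=(1+\delta^2/\Omega^2)/2$. The charge states $n=-1,2$ have $x\simeq8E_C+(\Omega\mp3\delta)/2$ and $W\simeq(1\pm\delta/\Omega)/2$. Hence

$$E_0=\text{const}-\frac\Omega2+\frac\alpha2\Big[\Big(\Omega+\frac{\delta^2}\Omega\Big)\ln\frac{8E_C}\Omega-\Omega+\frac{3\delta^2}\Omega\Big],$$

and Eq. (6) gives

$$\frac{\pi^2G_Q}{G}=\frac{\Omega^2}{\alpha E_J^2}+2\ln\frac{8E_C}\Omega-4-\frac{12\delta^2}{E_J^2}+O(\alpha).\tag{22}$$

At large $w$, Eq. (21) reads $\pi^2G_Q/G=w+2-\ln4+O(1/w)$. On forming $w+\ln w$ from Eq. (22), the terms in $\ln\Omega$ cancel, as Eq. (21) requires. This is an independent check of the line shape, and it gives

$$\frac1{\alpha_*}=\frac1\alpha-12+O(\alpha),\qquad E_*=\frac{16E_C}{\sqrt\alpha}\,e^{1/(2\alpha)-3}\,[1+O(\alpha)].\tag{23}$$

The Lorentzian (1) is recovered for $\alpha\ln(E_C/E_J)\ll1$. Beyond this limit, Eq. (21) has three consequences.

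First, the peak height is no longer $G_A/4$. With leading logarithmic accuracy,

$$G(\delta=0)\simeq\frac{G_A/4}{1+2\alpha\ln(E_C/E_J)} .\tag{24}$$

At small $E_J$ it approaches $(2\pi^2e^2/h)/\ln(E_C/E_J)$, independently of the junction.

Second, the tails contain no logarithm at any order: $G\to\pi^2G_Q\alpha_*E_J^2/\delta^2$ as $E_J\to0$ at fixed $\delta\neq0$.

Third, the dependences on gate voltage and on Josephson energy are described by one function,

$$G(\delta,E_J)=G\Big(0,\;E_J\,e^{-\delta^2/(2\alpha_*E_J^2)}\Big).\tag{25}$$

A single gate sweep thus traces the peak height over an exponentially wide range of $E_J$. If the Josephson junction is a flux-tunable loop, sweeps at different fluxes should collapse onto one curve, with $\alpha_*$ as the only adjustable parameter.

Observing these effects requires a temperature and bias well below the renormalized level splitting, an island free of quasiparticles, and an environment of low impedance. The Andreev conductance must be independent of energy over the relevant range. With finitely many channels, the non-Gaussian corrections responsible for the charge Kondo effect [3] eventually modify Eq. (24) at very small $E_J$. We have not treated the nonlinear threshold found in Ref. [1].

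Within the model (2)–(4), Eq. (6) is proved at arbitrary coupling, including $G_A\gg e^2/h$ and $E_J\gtrsim E_C$. Integrating $\sqrt{G/G_A}$ over $E_J$ therefore measures changes of the ground-state energy even when the probe strongly broadens the excited levels. Equation (21) is an all-orders result for $\Omega\ll E_C$. Besides Eq. (6), it uses standard renormalization theory and the known magnetization (18), and it does not rely on the conjectured partition functions of Refs. [7–9].

---

[1] F. W. J. Hekking, L. I. Glazman, and G. Schön, *Andreev Spectroscopy of Josephson Coupling*, arXiv preprint (November 1994).

[2] K. A. Matveev, Sov. Phys. JETP **72**, 892 (1991); H. Schoeller and G. Schön, Phys. Rev. B **50**, 18436 (1994).

[3] I. Garate, Phys. Rev. B **84**, 085121 (2011); M. Pustilnik, B. van Heck, R. M. Lutchyn, and L. I. Glazman, Phys. Rev. Lett. **119**, 116802 (2017). See also L. Gonfiantini, L. Maffi, and M. Burrello, arXiv:2609.30381.

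[4] M. V. Feigel'man, A. Kamenev, A. I. Larkin, and M. A. Skvortsov, Phys. Rev. B **66**, 054502 (2002).

[5] Y. Tanaka, N. Kawakami, and A. Oguri, J. Phys. Soc. Jpn. **76**, 074701 (2007); A. Oguri, M. Hashimoto, and Y. Teratani, arXiv:2602.12578.

[6] V. Ambegaokar, U. Eckern, and G. Schön, Phys. Rev. Lett. **48**, 1745 (1982).

[7] S. L. Lukyanov and A. B. Zamolodchikov, J. Stat. Mech. P05003 (2004); S. L. Lukyanov, A. M. Tsvelik, and A. B. Zamolodchikov, Nucl. Phys. B **719**, 103 (2005).

[8] S. L. Lukyanov, arXiv:hep-th/0606155.

[9] S. L. Lukyanov and P. Werner, arXiv:cond-mat/0606453.

[10] H. Shiba, Prog. Theor. Phys. **54**, 967 (1975); M. Sassetti and U. Weiss, Phys. Rev. Lett. **65**, 2262 (1990).

[11] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981). For the use of Lee–Yang theorems to control correlations, see J. Fröhlich and P.-F. Rodriguez, arXiv:1205.6643.

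[12] L. Zhu and Q. Si, Phys. Rev. B **66**, 024426 (2002); G. Zaránd and E. Demler, Phys. Rev. B **66**, 024427 (2002); A. H. Castro Neto, E. Novais, L. Borda, G. Zaránd, and I. Affleck, Phys. Rev. Lett. **91**, 096401 (2003).

[13] V. A. Fateev, Nucl. Phys. B **473**, 509 (1996); S. L. Lukyanov, E. S. Vitchev, and A. B. Zamolodchikov, Nucl. Phys. B **683**, 423 (2004); S. L. Lukyanov and A. B. Zamolodchikov, arXiv:1208.5259.

[14] A. M. Tsvelick and P. B. Wiegmann, Adv. Phys. **32**, 453 (1983); V. V. Ponomarenko, Phys. Rev. B **48**, 5265 (1993). For the spin-boson form, see K. Le Hur, Ann. Phys. (N.Y.) **323**, 2208 (2008).
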